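# Multifractality of Brownian Motion Near Absorbing Stars with Many Legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the multifractal spectrum of a diffusion field near the core of an absorbing star of $m$ random walks, directly in three dimensions and to leading order for large $m$. Both wings are obtained in closed form. They depend on one constant $\kappa\in(0,\infty)$, the absorption rate of a homogeneous cloud of Brownian paths. The typical Hölder exponent is asymptotic to $\kappa m$. The right wing has depth of order $m$ and the left wing has depth of order $m/\ln m$. For every $m$, including the single chain, the negative moments diverge beyond the exact order $-1/(4\kappa)$. The results are proved without expansion in the dimension.

PACS: 64.60.Ak, 61.41.+e, 05.40.Jc

## I. Introduction

A fluctuating field is multifractal when the scaling exponents of its moments depend nonlinearly on their order [1]. Cates and Witten [2] found this behavior for the steady concentration $\rho$ of particles diffusing near an absorbing polymer. At a microscopic distance from an absorber of size $R$,
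$$\langle\rho^n\rangle\sim R^{-\xi(n)} .\tag{1.1}$$

Von Ferber and Holovatch [3] computed the spectrum near the core of a star with $m$ legs to third order in $4-d$. Their resummed curves for $m\le6$ suggested a limiting shape at large $m$. The underlying exponents were later extended to fourth order [4]. For random walk legs and $n>0$, they are the Brownian intersection exponents, which are known exactly in the plane [5,6]. In three dimensions the case $m=2$, $n=1$ is solved [7], and the exponents are strictly concave [8] and analytic [9] for $n>0$. Monte Carlo values exist for small $m$ and positive $n$ [10]. None of these works gives a formula for the three-dimensional spectrum outside perturbation theory.

Here we derive such a formula for large $m$. The mechanism is the following. At distance $r$ from the core, the legs resemble a homogeneous cloud of intensity $u=m/r$. The field is attenuated at rate $\kappa u$ per unit length. Multiplying the density of the legs by $\varphi^2$ costs an entropy governed by $\int|\nabla\varphi|^2$. Positive moments are dominated by stars with a thin depleted channel. Negative moments are dominated by radially compressed stars, and their threshold comes from the constant $1/4$ in Hardy's inequality.

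The closest rigorous work concerns random interlacements on the lattice. Andres and Prévost [11] proved that first passage distances grow linearly. Prévost [12] obtained the sharp averaged probability that a walk avoids the interlacement, which is a lattice counterpart of our case $n=1$. We adapt the following tools:

- Lyapunov exponents in random media [13];
- soft local times [14];
- coarse graining with tube capacities [12,15];
- tilted interlacements [16];
- Ráth's tree argument [17] and Domar's bound for subharmonic functions [18].

In Section II we define the model and state the theorem. Section III constructs $\kappa$ and controls the local absorption. Section IV derives the moment exponents and Section V the spectrum. We conclude in Section VI. Two technical proofs are given in the appendices.

## II. Laplacian Field and Absorber Model

The absorber is the union of $m$ independent Brownian paths in $\mathbb R^3$, with generator $\Delta/2$, started at the origin and stopped at radius $R$. Let $\rho(x)$ be the probability that another Brownian motion started at $x$ never hits it. This field is harmonic off the star and tends to $1$ at infinity. Put
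$$\rho_R=\sup_{|x|=1}\rho(x),\qquad \xi_m(n)=\liminf_{R\to\infty}\frac{-\ln\langle\rho_R^n\rangle}{\ln R}.\tag{2.1}$$
All our bounds also hold with the upper limit. The function $\xi_m$ is nondecreasing and concave, and $\xi_m(0)=0$. The exponents of Ref. [3] correspond to $\tau_{mn}=\xi_m(n)-n\xi_m(1)$.

**Theorem.** *There is a constant $\kappa\in(0,\infty)$, defined in Eq. (3.2), with the following properties.*

*(a) Let $m\ge1$. If $n>-1/(4\kappa)$, then $\xi_m(n)$ is finite. If $n<-1/(4\kappa)$, then $\langle\rho_R^n\rangle=\infty$ for all large $R$.*

*(b) As $m\to\infty$, uniformly for $n\ne0$ in compact subsets of $(-1/(4\kappa),\infty)$,*
$$\xi_m(n)=(1+o(1))\,m\times\begin{cases}\dfrac{\sqrt{1+4\kappa n}-1}{2},&n<0,\\[3mm]\dfrac{\kappa n}{1+2\kappa n\ln m},&n>0.\end{cases}\tag{2.2}$$

Let $Z_R\ge\rho_R$ be the supremum, over starting points on the unit sphere, of the probability of reaching radius $R$ without absorption. For $n>0$ we bound the moments of $Z_R$ from above, and those of $\rho$ at a fixed point from below. Equation (2.2) therefore also holds for the usual intersection exponent $\xi_3(m,n)$.

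We use two standard facts. First, in terms of the *clock* $\chi=\int dt/|w(t)|^2$ of a Brownian path $w$, the process $\ln|w|$ is a Brownian motion with drift $1/2$. The direction of $w$ is an independent spherical Brownian motion. Second, if a modified ensemble $Q$ has relative entropy $H$, then
$$-\ln\langle e^{-F}\rangle\le\langle F\rangle_Q+H .\tag{2.3}$$

We write $\sigma$ for the uniform probability on the unit sphere and $\mathbf e$ for a fixed unit vector. Constants $c,C$ may change from line to line. Those multiplying $\varepsilon$ or $1/K$ do not depend on $\varepsilon$ or $K$. We omit the rounding of large numbers to integers.

## III. Local Absorption and Renormalization

### A. The absorption constant

For a closed absorber $A$ and an open set $D$, define the Harnack distance
$$d_D(x,y)=\sup_h|\ln h(x)-\ln h(y)|,$$
where $h$ ranges over the positive harmonic functions on $D\setminus A$. It is scale invariant and satisfies the triangle inequality. It increases with $A$ and decreases with $D$. We omit $D$ when $D=\mathbb R^3$. Since $\rho(y)\ge1/2$ for $|y|\ge2R$,
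$$-\ln\rho(x)\le d(x,y)+\ln2\qquad(|y|\ge2R).\tag{3.1}$$

The Brownian interlacement $\mathcal I$ [19] is a Poisson cloud of doubly infinite Brownian paths whose law is invariant under Euclidean motions. The number of paths that meet a compact set is Poisson, with mean equal to its capacity. We normalize so that a ball of radius $L$ has capacity $L$. After first hitting the set, the paths are independent Brownian motions, and for a ball they start uniformly on its boundary. The cloud is mixing under translations, because the mean number of paths meeting two given balls vanishes as the balls separate.

**Lemma 1.** *Let $A=\mathcal I$ and $p<\infty$.*

*(i) If $D$ contains the $10$-neighborhood of the segment $[x,y]$, then $\|d_D(x,y)\|_p\le C_p(1+|x-y|)$.*

*(ii) There are random variables $U_x$, with $\|U_x\|_p\le C_p$, such that $v\le e^{U_x}v(x)$ on $B(x,1/2)$ for every nonnegative subharmonic $v$ on $B(x,10)$ that is harmonic off $\mathcal I$.*

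The proof is in Appendix A. By Kingman's subadditive ergodic theorem, the deterministic limit
$$\kappa=\lim_{L\to\infty}d(0,L\mathbf e)/L<\infty\qquad(A=\mathcal I)\tag{3.2}$$
exists in $L^1$. Its positivity is shown in Section III D.

Let $W_N$ be the union of $N$ independent, unstopped Brownian paths started uniformly on the unit sphere. Define the *crossing cost* of a ball $B=B(x,r)$ by
$$X_\delta=-\ln\sup_{|z-x|\le\delta r}P_z(\text{exit }B\text{ before hitting }A).$$

**Lemma 2.** *Let $A=W_N$ and let $B$ be the unit ball. Uniformly for $|z|,|z'|\le1/2$,*
$$\langle d_B(z,z')\rangle\le\kappa N|z-z'|+o(N),\qquad\|d_B(z,z')\|_p\le C_pN.\tag{3.3}$$
*For fixed $\delta\in(0,1)$,*
$$P\big(X_\delta<(1-2\delta)\kappa N\big)\to0.\tag{3.4}$$

*Proof.* We first work with $\mathcal I$. As $D\uparrow\mathbb R^3$, Harnack's compactness theorem gives $d_D\downarrow d$, and the means converge by Lemma 1. Hence $\langle d_D(0,L_0\mathbf e)\rangle\le(\kappa+\varepsilon)L_0$ for some $L_0$ and some bounded $D$. Concatenation gives
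$$\langle d_D(x,y)\rangle\le(\kappa+\varepsilon)|x-y|+C_\varepsilon$$
whenever $D$ contains the $C_\varepsilon$-neighborhood of $[x,y]$.

Scaling $B(0,L)$ to the unit ball turns $\mathcal I$ into $W_{N'}$, with $N'$ Poisson of mean $L$. Monotonicity in the absorber now gives the two bounds (3.3), on taking $L=(1+\varepsilon)N$ and $L=40N$ respectively.

For (3.4), consider the points of $\frac12\mathbb Z^3$ in $B(0,2L)$. Lemma 1(i) with $p=4$ and dyadic chaining bound the mean of $\max_{|x-y|\le\varepsilon L}d(x,y)$ by $CL\varepsilon^{1/4}$. Applying (3.2) on a finite net, we obtain
$$d(x,y)=\kappa|x-y|+o(L)\tag{3.5}$$
in probability, uniformly over these points.

Let $g$ be the Green function of $\mathbb R^3\setminus\mathcal I$, and put $r_y=\min(1,\operatorname{dist}(y,\mathcal I))$. For distant $x$ and $y$, a walker from $x$ reaches $B(y,r_y/2)$ without absorption with probability at least $cr_yg(x,y)$. Harnack's inequality on that ball gives $h(x)\ge cr_yg(x,y)h(y)$ for positive harmonic $h$. By symmetry,
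$$d(x,y)\le-\ln g(x,y)-\ln(r_xr_y)+C.\tag{3.6}$$
Dynkin's formula, applied to a smooth radial cutoff, gives
$$P_z(\text{exit }B(0,L)\text{ before }\mathcal I)\le C\int_{L-2\le|y|\le L-1}g(z,y)\,dy\qquad(|z|\le\delta L).$$

The function $g$ is subharmonic in each variable off the diagonal. Lemma 1(ii) therefore lets us move both arguments to the nearest lattice points. The maxima of $U_x$ and $-\ln r_x$ over $O(L^3)$ points are $o(L)$ in probability, since these variables have all moments. Equations (3.5) and (3.6) now give $X_\delta\ge(1-\delta)\kappa L-o(L)$. Taking $L=(1-\varepsilon)N$ proves (3.4). ∎

### B. Decoupling of balls

Fix a large $K$. For $B=B(x,r)$, write $KB=B(x,Kr)$. A *visit* of a path begins when it hits $B$ and ends when it next leaves $KB$. A *standard excursion* is a Brownian path started uniformly on $\partial B$ and stopped on $\partial(KB)$.

We generate the visits from a *stack* of independent standard excursions, a simple form of the method of Ref. [14]. Suppose a path arriving from outside $KB$ reaches the sphere of radius $Kr/2$. Given that it hits $B$ before leaving $KB$, its entrance point has a density $F\in[1-C/K,\,1+C/K]$ relative to the uniform law. This follows by subtracting the contribution of paths that leave $KB$ from the exterior Poisson kernel of $B$.

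Give each stack item an independent uniform mark in $[0,1]$. Go through the unused items and accept the first whose mark is at most $F/(1+C/K)$, with $F$ evaluated at the item's starting point. Use it as the visit, and fill in the approach with its conditional law. Items with mark below $(1-C/K)/(1+C/K)$ are always accepted. We call them *sure*.

Running the paths one after another gives them the correct law, with the following properties.

- **(S1)** If $N$ items are consumed, the visits are among the first $N$ items and include all the sure ones.
- **(S2)** The stacks of balls with disjoint enlargements $KB$ are independent.

The paths must start outside $KB$ and need only be Brownian inside it. To define the stacks of all balls at once, sample each from its conditional law given the paths, independently. Property (S2) is preserved, since the construction for any disjoint family has exactly these conditional laws.

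Continuing the first $N$ items forever embeds them in a copy of $W_N$. Conversely, we may build $W_{N'}$ by the same procedure, using the sure items with new marks as its stack. After leaving $KB$ a path returns to $B$ with probability $1/K$. Each path thus consumes $1+O(1/K)$ items on average, with a geometric tail. Bernstein's inequality gives a third property.

- **(S3)** Except with probability $2e^{-cN/K^2}$, the sure items among the first $N$ contain the trace in $B$ of a copy of $W_{N'}$, where $N'=(1-C/K)N$.

### C. Upper bound on the local absorption

Let $t_B$ be the total time that the absorbing paths spend in $B$, and put $u_B=2\pi t_B/|B|$. For a star with unstopped legs, $\langle u_B\rangle=m/|x|$.

**Lemma 3.** *For $\varepsilon>0$ and $K$ large enough, all $z,z'\in B(x,r/2)$ satisfy*
$$d_B(z,z')\le u_B\big(\kappa|z-z'|+\varepsilon r\big)+Y_B(z,z').\tag{3.7}$$
*Here $Y_B\ge0$ depends only on the stack of $B$, and $\|Y_B(z,z')\|_p\le C(p,\varepsilon,K)$ for every $p$.*

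*Proof.* Set $r=1$. We first show that, for $A=W_N$ and every $q$,
$$P\big(d_B(z,z')>N(\kappa|z-z'|+\varepsilon/2)\big)=O(N^{-q}).\tag{3.8}$$
Cut $[z,z']$ into $O(\sqrt N)$ pieces, each inside the central half of a ball of radius $N^{-1/2}$. Each path hits such a ball with probability $N^{-1/2}$. Except with probability $Ne^{-c\sqrt N}$, every small ball consumes at most $N'=(1+C/K)\sqrt N$ items.

On this event $d_B(z,z')$ is at most the sum of the local distances computed from the first $N'$ items of each stack. By (3.3), this sum has mean at most $(1+C/K)\kappa N|z-z'|+o(N)$, and each term has $L^p$ norm $O(\sqrt N)$. By (S2), the terms fall into $O(K)$ independent families. The Marcinkiewicz–Zygmund inequality bounds the $L^p$ norm of the centered sum by $O(N^{3/4})$. This proves (3.8).

Now compute $d_B$ from the first $N$ items of the stack of $B$, and take the positive part of its excess over $N(\kappa|z-z'|+\varepsilon/2)$. By (3.3), (3.8) and Hölder's inequality, the sum of these excesses over all $N$ has bounded moments.

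Finally, a standard excursion spends mean time $(1-1/K)|B|/2\pi$ in $B$, with an exponential tail. By (S1), the number of consumed items is at most $(1+C/K)u_B+Y'$. Here $Y'$ is the maximum of a random walk with negative drift, built from the stack, so it has all moments. Combining the two bounds gives (3.7). ∎

### D. Lower bound and renormalization

Take concentric spheres of radii $s_0<\dots<s_J$, and put $r_i=s_{i+1}-s_i$. On each sphere with $i<J$, fix a finite $\delta r_i$-net. Let $\mathcal N$ be the number of ways to choose one point $x_i$ from each net. Let $Z$ be the supremum of the probability of passing from the first sphere to the last without absorption. The strong Markov property gives
$$-\ln Z\ge\min_{(x_i)}\sum_{i<J}X_\delta\big(B(x_i,r_i)\big).\tag{3.9}$$
For each choice $(x_i)$, divide the balls into $K'=2K+1$ classes according to $i$ modulo $K'$.

**Lemma 4.** *Let the absorber consist of independent Brownian paths, and let $a,\beta,\ell>0$. Assume the following for every class.*

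1. *The enlarged balls are disjoint, and no path starts or stops in them.*
2. *The mean total number of visits to each ball is at least $\ell$.*
3. *From the start of a visit, the mean number of later visits by the same path to the class is at most $\Gamma-1$.*
4. *Each stack is good with probability at least $1-e^{-\beta\ell/\varepsilon}$. Here good means that, for all $N\le\ell$, the sure items among the first $N$ give $X_\delta\ge a(N-\varepsilon\ell)$.*

*Then*
$$\big\langle Z^{\beta/(aK')}\big\rangle\le\mathcal N\,2^{J+1}\exp\Big\{-\frac{\beta\ell J}{K'}\Big(\frac1{1+\beta\Gamma}-2\varepsilon\Big)\Big\}.\tag{3.10}$$

*Proof.* Put $b=\beta/(1+\beta\Gamma)$. Let $N$ count the visits of one path to a given subset of a class. Let $V_k$ be the conditional mean number of further visits when the $k$th begins, with $V_0=\langle N\rangle$. Since $1/(1-e^{-\beta})\le1+1/\beta$,
$$e^{-\beta}(1-bV)\le1-b(1+V)\qquad(0\le V\le\Gamma-1).$$
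Thus $e^{-\beta k}(1-bV_k)$, frozen at $e^{-\beta N}$ once no further visit occurs, is a bounded supermartingale. It follows that $\langle e^{-\beta N}\rangle\le1-b\langle N\rangle$.

Let $N_j$ be the total number of visits to ball $j$. Multiplying over the paths gives, for every subset $S$ of the class,
$$\Big\langle e^{-\beta\sum_{j\in S}N_j}\Big\rangle\le e^{-b\ell|S|}.\tag{3.11}$$

Suppose the class has $J'$ balls. By (S2), at least $\varepsilon J'$ stacks are bad with probability at most $2^{J'}e^{-\beta\ell J'}$. Otherwise (S1) shows that the crossing costs sum to at least
$$a\sum_j\min(N_j,\ell)-2a\varepsilon\ell J'.$$
Use $e^{-\beta\min(N_j,\ell)}\le e^{-\beta N_j}+e^{-\beta\ell}$, expand the product, and apply (3.11). We obtain
$$\Big\langle e^{-(\beta/a)\sum_jX_\delta(B_j)}\Big\rangle\le2^{J'+1}e^{-(b-2\varepsilon\beta)\ell J'}.$$
Hölder's inequality over the $K'$ classes, followed by summation over $(x_i)$, proves (3.10). ∎

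Iterating Lemma 4 over scales gives the next result, which is proved in Appendix B.

**Lemma 5.** *We have $\kappa>0$. For each $a<\kappa$ there is $c>0$ such that, for $A=W_N$ and large $N$,*
$$P\big(X_{1/N}<aN\big)\le\exp(-cN^{3/4}).\tag{3.12}$$

## IV. Moment Exponents

### A. Positive moments: opening a channel

Put $\ell=\ln^3m$ and $\theta=\ell/m$, and let $\vartheta$ be the angle to the axis $\mathbf e$. For $q\in(0,1]$, define $\varphi=q$ on $\vartheta\le\theta$ and $\varphi=1$ on $\vartheta\ge1$. In between, let $\varphi$ be linear in $\ln\vartheta$. Uniformly in $q$,
$$\int\varphi^2d\sigma=1-o(1),\qquad\int|\nabla\varphi|^2d\sigma\le\frac{(1-q)^2}{2\ln(1/\theta)}.$$

Define $Q$ as follows. When a leg first reaches radius $1/2$, give its direction the law proportional to $\varphi^2\sigma$. From then on, add the drift $\nabla\ln\varphi$. The radial motion is unchanged, and the angular motion is stationary and independent of it. The mean clock up to radius $R$ is $2\ln(2R)$, so Girsanov's formula gives
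$$H=m\ln R\,\frac{\int|\nabla\varphi|^2d\sigma}{\int\varphi^2d\sigma}+O(1),$$
where $O(1)$ is independent of $R$.

Continue the legs forever, which only increases $d$. Cover the axis from $\mathbf e$ to $2R\mathbf e$ by steps of length $r/2$, each starting at the center of a ball $B(x,r)$ with $r=\theta|x|/(2K)$. The drift vanishes on the enlarged balls, so Lemma 3 applies. Moreover,
$$\langle u_B\rangle_Q=(1+o(1))\,mq^2/|x|.$$
There are $O(K\theta^{-1}\ln R)$ steps. Equations (3.1) and (3.7) give
$$\limsup_{R\to\infty}\frac{\langle-\ln\rho(\mathbf e)\rangle_Q}{\ln R}\le(\kappa+C\varepsilon)mq^2+C_\varepsilon\frac m\ell .$$
By (2.3), uniformly for bounded $n>0$,
$$\xi_m(n)\le(1+C\varepsilon)\,m\Big[\kappa nq^2+\frac{(1-q)^2}{2\ln m}\Big]+C_\varepsilon\frac{nm}{\ell}.$$
The choice $q=1/(1+2\kappa n\ln m)$ makes the bracket equal to $\kappa n/(1+2\kappa n\ln m)$. The last term is negligible in comparison. This proves the upper bound in (2.2) for $n>0$.

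### B. Positive moments: optimality of the channel

Fix $\nu>0$ and put $n=\nu/(2\kappa\ln m)$. Let $T=\varepsilon^{-2}$. For each $k\ge0$, consider the pieces of the legs between their first passages of radii $e^{kT}$ and $e^{(k+1)T}$. By the Markov property and scaling, it suffices to bound the corresponding $\langle Z^n\rangle$ for $k=0$, uniformly in the starting points on the unit sphere.

Apply Lemma 4 to spheres from radius $1/\varepsilon$ to $\varepsilon e^T$, with
$$\ell=\ln^3m,\qquad r_i=\theta s_i,\qquad\theta=\frac{\ell}{(1-3\varepsilon)m},\qquad\delta=\frac1\ell .$$
Take $a=(1-\varepsilon)\kappa$ and $\beta=K'an$, with $K$ large. Assumption 1 holds for large $m$.

A leg hits a given ball before radius $e^T$ with probability at least
$$\theta\Big(\frac1{1+\varepsilon}-\frac{\varepsilon}{1-\varepsilon}\Big)\ge(1-3\varepsilon)\theta,$$
which verifies assumption 2.

From $\partial B_i$, the mean number of visits to the ball with index $j=i+kK'$, $k\ne0$, is at most
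$$(1+C/K)\frac{r_j}{|s_j-s_i|}\le(1+C/K)\Big(\frac1{|k|K'}+\theta\Big).$$
Summing over $k$ verifies assumption 3 with
$$\Gamma=(1+C/K)\frac{2\ln m}{K'}+C_T .$$
Consequently $\beta\Gamma\le(1+C/K)\nu+o(1)$.

By (S3) and Lemma 5, a stack is bad with probability at most $\exp(-c\ln^{9/4}m)$. Since $\beta\ell=O(\ln^2m)$, assumption 4 holds.

Finally, $\ell J\ge(1-C\varepsilon)mT$. The entropy $\ln\mathcal N=O(J\ln m)$ is negligible compared with $n\ell J$, which has order $J\ln^2m$. Equation (3.10) gives
$$-\ln\langle Z^n\rangle\ge\kappa nmT\Big(\frac1{1+\nu}-C\varepsilon\Big).$$
Letting $\varepsilon\to0$ after $m\to\infty$ proves the lower bound in (2.2) for each fixed $\nu$.

Monotonicity of $\xi_m$ makes this bound uniform on compact intervals of $\nu$ and extends it to $\nu\to\infty$. Monotonicity of $\xi_m(n)/n$ extends it to $\nu\to0$. This completes part (b) for $n>0$.

### C. Negative moments: averaging over routes

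Let $n=-\mu$, with $0<\mu<1/(4\kappa)$, and let $m\ge1$ be arbitrary. We bound $-\ln\rho_R$ by an additive functional of the legs, plus an error that has all exponential moments.

Put $T=1/\varepsilon$ and $k_*=\lceil\ln(2R)/T\rceil$. Divide the logarithmic radius into blocks $[kT,(k+1)T]$, $0\le k<k_*$. Continue the legs to radius $e^{k_*T+1}$.

**Routes in one block.** Choose independent uniform directions $\omega,\omega'$. Consider the route $z(t)=e^t\omega(t)$, where $\omega(t)$ moves at constant speed along the shortest arc from $\omega$ to $\omega'$. Each $\omega(t)$ is uniform, and $|z'(t)|\le(1+C\varepsilon)e^t$.

Fix $K$ so that Lemma 3 holds with error $\varepsilon^2$. For a dyadic integer $M\ge M_0(\varepsilon)$, cut the route at times $t_i$ spaced by $\varepsilon/M$. Assign to step $i$ a ball of radius $r_i=e^{t_i}/M$. Its center is the point nearest to $z(t_i)$ in a fixed maximal $\varepsilon r_i$-separated subset of the sphere of radius $e^{t_i}$. By (3.7), the step has Harnack length at most
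$$(\kappa+C\varepsilon)\frac{3\varepsilon\,t_B}{2r_i^2}+Y_B .\tag{4.1}$$

We average the first term over routes. A point $y$ lies in the ball of step $i$ with probability at most
$$\frac{\big[(1+\varepsilon)^2r_i^2-(|y|-e^{t_i})^2\big]_+}{4|y|e^{t_i}} .$$
Multiplying by $3\varepsilon/(2r_i^2)$ and summing over $i$ gives at most
$$(1+C\varepsilon)\frac{3}{8|y|^2}\int_{-1}^1(1-x^2)\,dx=\frac{1+C\varepsilon}{2|y|^2}.$$
The averaged first terms therefore sum to at most $(\kappa+C\varepsilon)/2$ times the total clock that the legs spend within $\varepsilon$ of the block.

**Bad routes.** Call a step bad if $Y_B>M^{1/2}$. Let $\zeta_B$ be the probability, over routes, of a bad step assigned to $B$. It depends only on the stack of $B$. Each ball is used with probability $O(M^{-2})$, and a route has $M/\varepsilon^2$ steps. The fourth moment of $Y_B$ gives
$$0\le\zeta_B\le C_\varepsilon M^{-2},\qquad\sum_B\langle\zeta_B\rangle\le C_\varepsilon M^{-1}.$$

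Split the balls into $G=G(\varepsilon)$ groups, each with disjoint enlargements. By (S2) and the exponential Chebyshev inequality, the sum of $\zeta_B$ over a group exceeds $\varepsilon^2/G$ with probability at most $e^{-c_\varepsilon M^2}$, once $M_0$ is large. Let $M_k$ be the first dyadic $M\ge M_0$ for which no group in block $k$ exceeds this value.

If $M_k>M_0$, some group fails at mesh $M_k/2$. Specified failures in distinct blocks of equal parity are independent, by (S2). Sum over the values of the $M_k$ and over the failing groups, and apply the Cauchy–Schwarz inequality to the two parities. For every $\Lambda>0$ this gives
$$\Big\langle\exp\Big(\Lambda\sum_kM_k^{3/2}\Big)\Big\rangle\le C(\Lambda,\varepsilon)^{k_*},\tag{4.2}$$
with a constant independent of $m$.

**Joining the blocks.** At mesh $M_k$, the pairs $(\omega,\omega')$ whose route has a bad step have measure at most $\varepsilon^2$. Let $\Omega_k$ be the set of $\omega$ for which the bad $\omega'$ have measure at most $\varepsilon$. Then $\sigma(\Omega_k)\ge1-\varepsilon$. Let $\Omega_{k_*}$ be the whole sphere.

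Choose $\omega_0$ uniformly in $\Omega_0$. Given $\omega_k$, choose $\omega_{k+1}$ uniformly among the points of $\Omega_{k+1}$ whose route from $\omega_k$ has no bad step. Each pair $(\omega_k,\omega_{k+1})$ then has density at most $(1-2\varepsilon)^{-2}$. Averaging (3.1) and (4.1) over this chain gives
$$-\ln\rho_R\le\ln2+\frac{\kappa+C\varepsilon}{2}\sum_{\rm legs}\int V(\ln|w|)\,d\chi+\varepsilon^{-2}\sum_kM_k^{3/2}.\tag{4.3}$$
The integrals start at the first passage of radius $1/e$. The function
$$V(t)=1+\sum_{k\in\mathbb Z}\mathbf 1_{\{|t-kT|\le\varepsilon\}}$$
accounts for the overlap of neighboring blocks.

**The one-leg problem.** Let $\bar V=1+2\varepsilon^2$ be the mean of $V$. For $\Lambda<1/8$, define $\psi>0$ by
$$\frac{\psi'(t)}{\psi(t)}=-\gamma-2\Lambda\int_0^t(V-\bar V)\,ds .$$
The integral is $O(\varepsilon)$. Hence $\frac12\psi''+\frac12\psi'+\Lambda V\psi\le0$ whenever $\gamma\in(0,1/2)$ satisfies $\gamma(1-\gamma)\ge2\Lambda+C\varepsilon$.

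For such $\gamma$, the process $\psi(\ln|w|)\exp(\Lambda\int V\,d\chi)$ is a positive supermartingale. Thus, for one leg,
$$\Big\langle e^{\Lambda\int V\,d\chi}\Big\rangle\le C_\varepsilon R^{\gamma+C\varepsilon}.$$
Apply Hölder's inequality to (4.3), with exponent $1+\varepsilon$ on the legs, and use (4.2). Then $\Lambda=\kappa\mu/2+O(\varepsilon)$, and we obtain
$$\xi_m(-\mu)\ge-m\Big(\frac12-\sqrt{\frac14-\kappa\mu}+C\varepsilon\Big)-C_\varepsilon .\tag{4.4}$$
Here $C$ and $C_\varepsilon$ may depend on $\mu$, but not on $m$. This proves finiteness for $-1/(4\kappa)<n<0$, and concavity gives finiteness for $n>0$.

### D. Negative moments: compressing the star

Put $L=\ln R$ and fix $v\in(0,1/2)$. Define $Q$ by changing the drift of $\ln|w|$ from $1/2$ to $v$ after the first passage of the unit sphere. The mean clock up to radius $R$ is $L/v$, so
$$H=mL\,\frac{(1/2-v)^2}{2v}.\tag{4.5}$$
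A piece of path from $x$ to $y$ with clock $\chi$ has likelihood ratio
$$(|y|/|x|)^{v-1/2}\exp\big[(1/4-v^2)\chi/2\big].$$

Consider a ball $B(x,\theta|x|)$. First choose $K$ large and then $\theta$ small, both independently of $m$. For pieces inside $KB$, the likelihood ratio is at least $1-CK\theta$, and it tends to $1$ in $L^2$ as $\theta\to0$. Hence the conditional law of each visit dominates $1-\varepsilon$ times the standard law. We can therefore draw each visit from a stack of standard excursions with probability $1-\varepsilon$.

The mean clock per unit logarithmic radius at level $t\in[0,L]$ is
$$v^{-1}\big(1-e^{-2v(L-t)}\big),$$
compared with $2$ for an unmodified infinite leg. Choose $T_0$ with $e^{-2vT_0}\le\varepsilon$, and let $2\le|x|\le Re^{-T_0}$. Use only the parts of the legs between their first passages of radii $|x|/2$ and $e^{T_0}|x|$. Their law, after rescaling, does not depend on $|x|$.

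Divide the mean time in $B$ by the mean time per visit. This shows that each leg makes at least $(1-C\varepsilon)\theta/(2v)$ visits on average. The law of large numbers, (S3) and (3.4) give
$$X_\varepsilon\ge(1-C\varepsilon)\,\kappa m\theta/(2v)$$
with probability tending to $1$ as $m\to\infty$. This holds simultaneously on a finite $\varepsilon\theta|x|$-net of the sphere through $x$.

Sum over spheres with radius ratio $1+\theta$, using (3.9). Equations (2.3) and (4.5) then give
$$\ln\langle Z_R^{-\mu}\rangle\ge\frac m{2v}\Big[(1-C\varepsilon)\kappa\mu(L-T_1)-(1/2-v)^2L\Big]\tag{4.6}$$
for all $m\ge m_0(\varepsilon,v)$ and all $L$, where $T_1=T_0+2$. Recall that $\rho_R\le Z_R$.

If $\kappa\mu<1/4$, take $v=\sqrt{1/4-\kappa\mu}$. We obtain
$$\limsup_{m\to\infty}\xi_m(-\mu)/m\le v-1/2,$$
which matches (4.4). Monotonicity gives uniformity on compact sets of negative $n$. As $n\uparrow0$, the ratio $\xi_m(n)/n$ lies between its values at a small fixed negative order and at a small fixed $\nu>0$. Both are close to $\kappa m$. This completes part (b).

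If $\kappa\mu>1/4$, choose $\varepsilon$ small, then $v$ small, then $L_1$ large. Equation (4.6) shows that $k$ independent pieces from the unit sphere to radius $e^{L_1}$ satisfy
$$\langle Z^{-\mu}\rangle\ge e^{2kL_1}\qquad\text{for all large }k.$$
A single leg can supply all these pieces. For large $R$, it returns from radius $e^{L_1}$ to the unit sphere, before reaching $R$, with an entrance measure at least $\frac12e^{-L_1}\sigma$. Therefore, for every $m\ge1$ and all large $k$,
$$\langle\rho_R^{-\mu}\rangle\ge\big(\tfrac12e^{-L_1}\big)^ke^{2kL_1}.$$
Letting $k\to\infty$ proves the divergence in part (a). ∎

## V. Multifractal Spectrum and Results

Define the spectral function by
$$f_m(\alpha)=\inf_n\,[\,n\alpha-\xi_m(n)\,].\tag{5.1}$$
This is the function of Ref. [3] with the absorber dimension omitted and with $\alpha$ shifted by $\xi_m(1)$. Its maximum, zero, is attained at
$$\alpha_0=\xi_m'(0+)=(1+o(1))\,\kappa m.\tag{5.2}$$
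By Jensen's inequality, all limit points of $\langle-\ln\rho_R\rangle/\ln R$ have the same asymptotic value. Thus $\kappa m$ is the typical Hölder exponent.

**Corollary.** *For fixed $\bar\alpha=\alpha/(\kappa m)$, as $m\to\infty$,*
$$f_m(\alpha)=-(1+o(1))\times\begin{cases}\dfrac{m}{2\ln m}\,\big(1-\sqrt{\bar\alpha}\,\big)^2,&0<\bar\alpha<1,\\[3mm]m\,\dfrac{(\bar\alpha-1)^2}{4\bar\alpha},&\bar\alpha>1.\end{cases}\tag{5.3}$$

*Proof.* For $\bar\alpha<1$, put $\nu=2\kappa n\ln m$. By (2.2), the bracket in (5.1), divided by $m/(2\ln m)$, tends to $\nu\bar\alpha-\nu/(1+\nu)$. This has an interior minimum at $1+\nu=\bar\alpha^{-1/2}$.

For $\bar\alpha>1$, the bracket divided by $m$ tends to $\kappa n\bar\alpha-(\sqrt{1+4\kappa n}-1)/2$ for $n<0$. This has an interior minimum at $\sqrt{1+4\kappa n}=1/\bar\alpha$.

In both cases the bracket is convex in $n$, so its global minimum converges to the stated value. ∎

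These formulas answer the question of a limiting curve raised in Ref. [3]. If the maxima are merely shifted to a common point, there is no nontrivial limit. Indeed, concavity and (5.3) give $f_m(\alpha_0+\Delta)\to0$ for every fixed $\Delta$, so the curves flatten. A limiting shape appears when $\alpha$ is measured in units of $\alpha_0$ and the two wings are given different vertical scales. In these variables the shape contains no unknown constant.

Typical and averaged absorption also separate. The mean field has exponent $\xi_m(1)\sim m/(2\ln m)$, which is smaller than $\alpha_0$ by a factor $2\kappa\ln m$. The crossover between the two behaviors takes place at orders $n\sim1/(2\kappa\ln m)$.

Part (a) of the theorem needs no large-$m$ limit. For every number of legs it gives the exact asymptotic slope
$$\lim_{\alpha\to\infty}\frac{f_m(\alpha)}{\alpha}=-\frac1{4\kappa}.\tag{5.4}$$
In particular, the critical negative moment near a single random walk chain ($m=2$) determines the typical exponent of a dense star.

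## VI. Conclusions

We have obtained both wings of the three-dimensional spectrum for an absorbing random walk star with many legs, together with the exact threshold of the negative moments for every $m$. One constant controls the position of the maximum, the crossover of the positive moments and the threshold.

We have not evaluated $\kappa$ numerically, and we have not decided whether the moment at $n=-1/(4\kappa)$ is finite. The large-$m$ formulas are leading asymptotics with logarithmic corrections in the proof, so they do not replace series or simulations for stars with few legs. The proofs use the independence of the legs and do not cover self-avoiding stars.

## Appendix A: Proof of Lemma 1

**Part (i).** By the triangle inequality, it suffices to treat $|x-y|\le1$ and $D=B(x,10)$. Fix a plane $\Pi$ through $x$ and $y$.

*Claim.* Let $r\le2$ and let $\delta$ be small. Except with probability $\exp(-\delta^{-c})$, the closed $\delta r$-neighborhood of $\mathcal I$ contains no connected subset of $\Pi\cap B(x,4r)$ with diameter at least $r$.

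We follow Ref. [17]. Put $L_k=20^{-k}r/5$. Say that a set crosses $(z,L)$ if it meets the circles in $\Pi$ of radii $L$ and $2L$ about $z$. A connected set as in the claim crosses $(z,L_0)$ for one of boundedly many grid points $z$.

If it crosses $(z,L_k)$, choose one of its points on each circle. Let $z',z''$ be the nearest points of a planar grid with mesh $L_{k+1}$. The set then crosses both $(z',L_{k+1})$ and $(z'',L_{k+1})$. Iteration produces a binary tree with $2^k$ leaves, and there are at most $C^{2^k}$ possible trees. Two leaves whose last common ancestor lies in generation $j$ are at distance at least $L_j/2$.

Stop when $M\le L_k/(\delta r)<20M$, where $M$ is a large constant. The cloud must meet the $\delta r$-neighborhood of the circle of radius $L_k$ about every leaf. Each such ring has capacity at most $CL_k/\ln M$. A path starting in one ring therefore hits another with probability at most
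$$\sum_{j\ge1}2^j\frac{C}{20^j\ln M}\le\eta:=\frac{C'}{\ln M}.$$

The number of paths meeting the rings is Poisson, with mean at most $2^k\eta$. The number of rings met by each path is dominated by a geometric variable with ratio $\eta$. Chebyshev's inequality, with weight $(2\eta)^{-1}$ per ring, bounds the probability that all rings are met by $(2e\eta)^{2^k}$. For large $M$, the sum over trees is at most $e^{-2^k}$. Since $2^k\ge\delta^{-c}$ for small $\delta$, the claim follows.

When there is no such connected set, planar duality gives two curves in $\Pi$ that stay at distance at least $\delta r$ from $\mathcal I$. One is a circuit in the annulus $r<|z-x|<2r$. The other crosses from radius $r$ to radius $4r$. Harnack's inequality on a grid of mesh $\delta r/10$ bounds the Harnack diameter of each curve by $C\delta^{-2}$.

Construct these curves about both $x$ and $y$, for $r=2^{-j}$ with $-1\le j\le J$, and take $\delta=1/J$. They form a connected network. Except with probability $C2^{-J}$, the balls of radius $2^{3-J}$ about $x$ and $y$ miss $\mathcal I$, which joins both points to the network. Hence
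$$P\big(d_D(x,y)>CJ^3\big)\le C2^{-J}+CJe^{-J^c}.$$
This proves (i).

**Part (ii).** We use Domar's argument [18]. By (i), the variable
$$E=\int_{B(x,1)}d_{B(x,10)}(x,y)^6\,dy$$
has all moments. If $v(x)=0$, then $v$ vanishes almost everywhere on $B(x,1)$, and the submean inequality gives the assertion. Otherwise normalize $v(x)=1$. For $t>1$, the set $\{v>e^{t-1}\}\cap B(x,1)$ has volume at most $E(t-1)^{-6}$.

Suppose $v(y)\ge e^t$, and put $r_t=CE^{1/3}(t-1)^{-2}$. If $B(y,r_t)\subset B(x,1)$, the set $\{v>v(y)/e\}$ occupies at most one tenth of this ball. Since $e^{-1}+e/10<1$, the submean inequality forces a point of the ball where $v\ge e\,v(y)$.

Take $U_x=2+C'E^{1/3}$, with $C'$ so large that $\sum_{j\ge0}r_{U_x+j}<1/2$. If $v\ge e^{U_x}$ somewhere in $B(x,1/2)$, iteration makes $v$ unbounded in $B(x,1)$. This contradicts upper semicontinuity. ∎

## Appendix B: Renormalization Procedure

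We prove Lemma 5. Throughout, $X_\delta$ is the crossing cost of the unit ball in $W_N$.

*Claim.* For $\eta\in(0,1/2]$ there is $t_1=t_1(\eta)$ with the following property. Suppose that, for some $a_0>0$ and $N_0\ge1$,
$$P(X_\eta<a_0N)\le e^{-t_1}\qquad(N_0\le N\le t_1N_0).\tag{B1}$$
Write $N=tN_0$, $\varepsilon=t^{-1/100}$ and $a(t)=a_0(1+\eta\varepsilon)/(1+\eta)$. Then, for all $N\ge N_0$,
$$P\big(X_{\eta\varepsilon}<a(t)N\big)\le\exp(-t^{3/4}).\tag{B2}$$

For $t\le t_1$, this follows from (B1), because shrinking the inner ball increases the cost. For $t>t_1$, we use induction on $N$. Apply Lemma 4 to spheres from radius $\eta\varepsilon$ to $1-2\varepsilon$, with
$$r_i=t^{-1/2},\qquad\ell=N_0\sqrt t,\qquad K=1/\varepsilon,\qquad\delta=\eta t^{-1/200},$$
$$\beta\ell=t^{0.3},\qquad a=(1-C\varepsilon)\,a(\sqrt t).$$
Assumptions 1–3 hold with $\Gamma=C\ln t$. Thus $\beta\Gamma\le\varepsilon$ for large $t$.

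By monotonicity, it suffices to check goodness of a stack at the multiples of $\varepsilon\ell$. Property (S3) and the induction hypothesis bound the probability of a bad stack by
$$\varepsilon^{-1}\Big[\exp\big(-(\varepsilon\sqrt t/2)^{3/4}\big)+2e^{-c\varepsilon^3\ell}\Big]\le\exp(-t^{0.36}).$$
Since $\beta\ell/\varepsilon=t^{0.31}$, assumption 4 holds.

We have $J\ge(1-3\varepsilon)\sqrt t$ and $\ln\mathcal N\le C_\eta J\ln t$. On the other hand, $\varepsilon\beta\ell/K'\ge ct^{0.28}$, which dominates $\ln t$. Equation (3.10) and Markov's inequality give
$$P\big(X_{\eta\varepsilon}<(1-C\varepsilon)\,a(\sqrt t)\,N\big)\le\exp(-ct^{0.78}).$$
For large $t$, we have $(1-C\varepsilon)a(\sqrt t)\ge a(t)$ and $ct^{0.78}\ge t^{3/4}$. All thresholds are independent of $a_0$ and $N_0$. This proves the claim.

**Positivity of $\kappa$.** A piece of Brownian path in three dimensions is almost surely nonpolar [20]. The probability of hitting $W_1$ before leaving the unit ball is therefore a positive superharmonic function in that ball. It has a positive minimum on the closed half ball, so $X_{1/2}>0$ almost surely for $N=1$.

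Thus (B1) holds with $\eta=1/2$, $N_0=1$ and a sufficiently small $a_0>0$. By (B2), the cost of leaving the ball from its center is at least $2a_0N/3$, with probability tending to $1$.

Now apply the argument for (3.1) to the absorber $\mathcal I\cap B(0,L)$, with $L=2N$. It bounds the same cost by
$$d(0,2L\mathbf e)+\ln2=4\kappa N+o(N)$$
in probability. Hence $\kappa>0$.

**The tail bound.** Given $a<\kappa$, choose $\eta$ so that $a_0=(1-2\eta)\kappa$ satisfies $a_0/(1+\eta)>a$. Equation (3.4) gives (B1) for large $N_0$. Since $1/N\le\eta\varepsilon$ for large $N$, Eq. (B2) implies (3.12). ∎
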